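\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\smallskip\noindent}
\newcommand{\lemma}[1]{\medskip\noindent{\bf Lemma #1}~~}

\begin{document}

\begin{center}
{\large\bf Noncommutative Chern-Simons actions to all orders\\[.4em]
in the geometric Seiberg-Witten expansion}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the Seiberg-Witten expansion of noncommutative Chern-Simons (CS) actions to all orders in $\theta$, in every odd dimension $D$, for any gauge group and any abelian Drinfeld twist. It was known at first order, and at second order for $D=5$.

Along the Seiberg-Witten flow a supersymmetric Wilson loop is shown to obey a linear heat equation, whose Laplacian does not depend on the gauge field. As a result the order $\theta^k$ of the action is a finite sum of $k$-fold Wick contractions of the commutative loop, with rational weights and only gauge covariant factors. We write out the second order for all $D$, and resum the terms with the fewest curvatures.

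We also prove that for $D\ge5$ no local polynomial field redefinition removes the corrections, provided the classical action and the bivector of the twist are nonzero. For $SU(2,2)$ CS gravity this holds already at first order.
\end{abstract}

\section{Introduction and Summary}

The Seiberg-Witten (SW) map \cite{SW} turns a noncommutative (NC) gauge theory into an ordinary one with an infinite series of higher derivative interactions, ordered by powers of the noncommutativity parameter $\theta$. The map can be computed recursively \cite{UY,AC11,KS}, and for $U(1)$ its inverse is known exactly \cite{OO}. Expanding an action is a further problem: the map involves the bare potential, and at each order its terms must be reassembled into curvatures.

The CS action in $D=3$ is unchanged by the map \cite{GS}, while for $D>3$ it is modified \cite{Poly}. Aschieri and Castellani \cite{AC} computed the modification for abelian Drinfeld twists, at first order in $\theta$ for every odd $D$ and at second order for $D=5$. Their first order term is the starting point of the study of NC CS gravity in \cite{DG}. We know of no published expansion beyond these orders for nonabelian groups.

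\medskip
Here we determine the whole series, for the same map as in \cite{AC}. In dimension $D=2n-1$ the NC action, written in terms of the commutative connection, is
\[
S=\int L^{(2n-1)}_{CS}+n!\int \Xi\,\frac{e^{\Delta}-1}{\Delta}\;w\,\Big|_{y=\psi=0}\, .
\]
The form $w$ is a commutative supersymmetric Wilson loop with loop variables $y(t),\psi(t)$, and depends only on the curvature and its covariant derivatives. The operators $\Delta$ and $\Xi$ are linear in $\theta$ and perform one Wick contraction of the loop variables. They are the same for all gauge fields, groups and dimensions. Any order of $S$ can thus be computed without solving for the NC fields. The formula follows from a linearization of the SW equation: the integrated NC Wilson loop obeys a heat equation with Laplacian $\Delta$.

The SW map is not unique \cite{AK,Vilar}, so the results of \cite{Poly,AC} leave open whether a different map could eliminate the corrections. We show that for $U(N)$ and $D\ge5$ none can. For a general gauge group we prove the corresponding statement about redefinitions of the commutative field.

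\medskip
Several ingredients come from earlier work. Seiberg and Witten \cite{SW} interpreted their map as a change of regularization of a Wilson loop averaged with a sign function propagator. This idea was developed by Okuyama \cite{Oku}, and by Andreev and Dorn \cite{AD}, who used $\star$-ordered loops and divided $\theta$ between the product and the propagator. The form $w$ is Bismut's equivariant Chern character \cite{Bis,GJP}, and the homotopy argument of Section 4 is the usual one of equivariant localization. Wick contractions of the abelian supersymmetric loop were used by Wyllard \cite{Wyl} to find derivative corrections to D-brane actions, and these were compared with the SW map in \cite{DMS}. What we add is an exact evolution equation for the nonabelian solution of the SW differential equation, and its consequences for the action. Our treatment of field redefinitions uses the standard on-shell criterion, applied to NC Yang-Mills theory in \cite{BBG}.

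All series in $\theta$ are formal, and the gauge bundle is trivial.

\medskip
Section 2 fixes the notation. Section 3 states the heat equation, and Section 4 derives from it the expansion of the action. Section 5 contains explicit terms, the result on field redefinitions, and the application to $D=5$ (super)gravity. The heat equation is proved in Appendix \ref{heatapp}. Appendix \ref{radial} treats the radial gauge, Appendix \ref{solutions} constructs the classical solutions used in Section 5, and Appendix \ref{ids} lists some identities.

\section{Chern-Simons actions and the Seiberg-Witten map}

\head{The twisted exterior product}%
Let $M$ be an oriented manifold without boundary, with fields of compact support. Let $X_A$ be commuting vector fields, with Lie derivatives $\ell_A$ and contractions $i_A$. We set
\[
c^{AB}=\tfrac{i}{2}\,\theta^{AB},
\]
with $\theta^{AB}$ constant and antisymmetric, and count orders with a parameter $\lambda$, put equal to 1 at the end. The twisted product is
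\begin{equation}\label{star}
\tau\wedge_\star\tau'=\sum_{k\ge0}\frac{\lambda^k}{k!}\,c^{A_1B_1}\cdots c^{A_kB_k}\,
(\ell_{A_1}\cdots\ell_{A_k}\tau)\wedge(\ell_{B_1}\cdots\ell_{B_k}\tau') .
\end{equation}
It is associative, and $d,\ell_A,i_A$ are graded derivations of it. It differs from $\tau\wedge\tau'$ by a Lie derivative. For every form $\tau$,
\begin{equation}\label{drop}
\int\ell_A\tau=0,\qquad \int i_A\tau=0 ,
\end{equation}
the first by Stokes' theorem, the second because there are no forms above the top degree. In particular $\int\Tr$ is graded cyclic for $\wedge_\star$. All this remains true on the cylinder $\widetilde M=[0,1]\times M$, because the $X_A$ are tangent to its boundary.

\head{The SW map and the extended action}%
We use the conventions of \cite{AC} and omit wedge symbols. The connection $\Om$ takes values in a matrix Lie algebra $\g$, and
\[
R=d\Om-\Om\Om,\quad \Om_A=i_A\Om,\quad R_A=i_AR,\quad R_{AB}=i_Bi_AR,\quad L_A=\ell_A-[\Om_A,\;\cdot\;].
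\]
Hatted quantities are defined in the same way with $\star$-products. The geometric SW map \cite{SW,AC11} is the power series solution of
\begin{equation}\label{SWOm}
\partial_\lambda\widehat\Om=\tfrac12c^{AB}\{\widehat\Om_A,\ell_B\widehat\Om+\widehat R_B\}_\star ,
\qquad \widehat\Om|_{\lambda=0}=\Om .
\end{equation}
It takes values in the associative algebra generated by $\g$, and implies \cite{SW,AC}
\begin{equation}\label{SWR}
\partial_\lambda\widehat R=\tfrac12c^{AB}\{\widehat\Om_A,(\ell_B+\widehat L_B)\widehat R\}_\star-c^{AB}\widehat R_A\wedge_\star\widehat R_B .
\end{equation}

For $\dim M=2n-1$ the CS form is $L^{(2n-1)}_{CS}=n\int_0^1\Tr[\Om(t\,d\Om-t^2\Om^2)^{n-1}]\,dt$. Replacing its products by $\star$-products gives $L^{(2n-1)}_{CS^\star}$, whose exterior derivative is $\Tr\,\widehat R^{\,\star n}$ up to Lie derivatives. The extended CS action is
\begin{equation}
S[\Om]=\int_M L^{(2n-1)}_{CS^\star}(\widehat\Om)=\sum_{k\ge0}\lambda^kS_k[\Om].
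\end{equation}
Thus $S_0$ is the classical action, and eq.~(5.2) of \cite{AC} reads
\begin{equation}\label{ACresult}
S_1=\sum_{a+b=n-2}b\;T_{ab},\qquad T_{ab}=c^{AB}\int\Tr\,(L_AR\;R^aR_BR^b).
\end{equation}

Let $\sigma\in[0,1]$ be the coordinate along the cylinder, and apply the SW map on $\widetilde M$ to the connection $\sigma\Om$. Restriction to a slice of constant $\sigma$ commutes with all the operations in (\ref{SWOm}). The resulting NC connection therefore restricts to $\widehat\Om$ at $\sigma=1$ and to zero at $\sigma=0$. In terms of its curvature, Stokes' theorem gives
\begin{equation}\label{cyl}
S[\Om]=\int_{\widetilde M}\Tr\,\widehat R^{\,\star n}.
\end{equation}

\section{The SW variation of Wilson loops}

In this section and in Appendix \ref{heatapp}, fields and products are the NC ones, with hats and stars left implicit. Integrals are over $M$, of any dimension, or over $\widetilde M$.

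\head{The supersymmetric loop}%
Let $y^A(t)$ and $\psi^A(t)$ be smooth functions of period 1, commuting and anticommuting respectively. The $\psi$'s also anticommute with $d$, $i_A$ and odd forms, and are moved to the left before a form is integrated. Put
\begin{equation}\label{V}
g_t=\exp\big(y^A(t)\ell_A+\psi^A(t)i_A\big),\qquad V(t)=g_t\big(R-\dot y^A(t)\Om_A\big).
\end{equation}
The operator $g_t$ is an automorphism of the $\star$-product. Define $U(s,t)$ by $\partial_tU(s,t)=U(s,t)V(t)$ and $U(s,s)=1$, and let
\begin{equation}
w=\Tr\,U(0,1),\qquad W=\int w .
\end{equation}
These are formal power series in $\lambda$, $y$ and $\psi$. Since $R$ is nilpotent, each homogeneous term is a finite sum of iterated integrals. A bar $|_0$ denotes evaluation at $y=\psi=0$, so that $w|_0=\Tr\,e^R$.

Loops with insertions are written as
\[
\langle P(s)P'(t)\rangle=\int\Tr\;U(0,s)\,(g_sP)\,U(s,t)\,(g_tP')\,U(t,1),\qquad s<t,
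\]
with graded reordering if $s>t$, and similarly for any number of insertions. We write $\oint$ for $\int_0^1dt$, and $\iint_{s<t}$ for the integral over $0<s<t<1$.

\head{Contraction operators}%
The odd periodic functions
\begin{equation}
\phi_K(u)=\sum_{m=1}^K\frac{2\sin 2\pi mu}{\pi m}
\end{equation}
converge in $L^2$ to the sawtooth $\phi(u)=1-2u$, $0<u<1$. With $y(t)=\sum_m y_me^{2\pi imt}$, the same for $\psi$, and left derivatives, define
\begin{align}
\Delta_K&=\sum_{0<|m|\le K}\frac{\theta^{AB}}{4\pi m}
\Big(\frac{\partial}{\partial y^A_{-m}}\frac{\partial}{\partial y^B_m}
-2\pi im\,\frac{\partial}{\partial\psi^A_{-m}}\frac{\partial}{\partial\psi^B_m}\Big),\label{Delta}\\
\Xi_K&=\sum_{0<|m|\le K}\frac{\theta^{AB}}{4\pi m}\,
\frac{\partial}{\partial\psi^A_{-m}}\frac{\partial}{\partial y^B_m}.\label{Xi}
\end{align}
Each operator makes one Wick contraction in all possible ways, according to
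\begin{equation}\label{wick}
\begin{aligned}
\Delta_K:&\quad y^A(s)y^B(t)\to c^{AB}\phi_K(t-s),\qquad \psi^A(s)\psi^B(t)\to c^{AB}\phi_K'(t-s),\\
\Xi_K:&\quad \psi^A(s)y^B(t)\to\tfrac12c^{AB}\phi_K(t-s).
\end{aligned}
\end{equation}
We denote by $\Delta$ and $\Xi$ the limits $K\to\infty$, taken after integration over the manifold.

\head{The heat equation}%
The SW variation of $W$ is covariant. With
\begin{equation}
E_A=L_AR-\dot y^BR_{AB},
\end{equation}
we show in Appendix \ref{heatapp} that
\begin{equation}\label{var}
\partial_\lambda W=c^{AB}\Big[\iint_{s<t}\langle E_A(s)E_B(t)\rangle-\oint\langle(R_AR_B)(t)\rangle+\langle R_{AB}(0)\rangle\Big].
\end{equation}
We also show there that $\Delta_KW$ converges to the same expression. Hence
\begin{equation}\label{heat}
\partial_\lambda W=\Delta W .
\end{equation}

Writing $W=\sum_k\lambda^kW_k$, this says that $(k+1)W_{k+1}=\Delta W_k$. Now $\Delta_K$ is a finite sum of products of directional derivatives. On polynomials of bounded degree such derivatives are finite combinations of values, so they commute with pointwise limits. Therefore
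\begin{equation}\label{iter}
W_k=\frac1{k!}\lim_{K_k\to\infty}\cdots\lim_{K_1\to\infty}\Delta_{K_k}\cdots\Delta_{K_1}W_0 ,
\end{equation}
and all these limits exist. Products of $\Delta$ and $\Xi$ are always meant in this sense: the cutoffs are removed one at a time, starting from the right. In short $W=e^{\lambda\Delta}W_0$, where $W_0$ is the loop of the commutative connection.

\section{The SW expansion of NC Chern-Simons actions}

From now on $\Om$, $R$ and $w$ are the commutative quantities.

\head{The action to all orders}%
Let $Q$ be the odd derivation defined by $Qy^A=\psi^A$ and $Q\psi^A=-\dot y^A$. From (\ref{Delta}) and (\ref{Xi}),
\begin{equation}\label{homotopy}
\Delta_K=Q\,\Xi_K+\Xi_KQ .
\end{equation}
Since $Q^2$ generates rotations of the loop and $\Xi_K$ is rotation invariant, $Q$ commutes with $\Delta_K$. Moreover the loop is equivariantly closed,
\begin{equation}\label{closed}
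(d+Q)\,w=0,
\end{equation}
see \cite{Bis} and Appendix \ref{heatapp}. Any expression in the image of $Q$ vanishes at $y=\psi=0$, and $\Xi_K$ anticommutes with $d$. Thus
\begin{equation}\label{transg}
\Delta_{K_k}\cdots\Delta_{K_1}w\big|_0
=\Xi_{K_k}\Delta_{K_{k-1}}\cdots\Delta_{K_1}Qw\big|_0
=d\,\Big(\Xi_{K_k}\Delta_{K_{k-1}}\cdots\Delta_{K_1}w\big|_0\Big).
\end{equation}

We apply this on the $2n$-dimensional cylinder to the connection $\sigma\Om$. There $W|_0=S/n!$ by (\ref{cyl}). Insert (\ref{transg}) in (\ref{iter}) and use Stokes' theorem. The boundary $\sigma=0$ does not contribute, because $w$ is constant there. We obtain, for all $n$ and all $k\ge1$,
\begin{equation}\label{Sk}
S_k=\frac{n!}{k!}\int_M\Xi\,\Delta^{k-1}\,w\,\Big|_0 ,
\end{equation}
or, summing over $k$ at $\lambda=1$,
\begin{equation}\label{main}
S=\int_ML^{(2n-1)}_{CS}+n!\int_M\Xi\,\frac{e^\Delta-1}{\Delta}\,w\,\Big|_0 .
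\end{equation}

\head{Covariant vertices}%
A $y$-dependent gauge transformation (Appendix \ref{radial}) brings the loop to the form
\begin{equation}\label{dyson}
w=\sum_{m\ge0}\;\int_{0<t_1<\dots<t_m<1}\Tr\;\widetilde V(t_1)\cdots\widetilde V(t_m),
\end{equation}
\begin{equation}\label{vertex}
\widetilde V=\sum_{p\ge0}\frac{(y^CL_C)^p}{p!}
\Big(R+\psi^AR_A+\tfrac12\psi^A\psi^BR_{AB}-\frac{y^A\dot y^B}{p+2}\,R_{AB}\Big).
\end{equation}
To find $S_k$ one takes the terms of (\ref{dyson}) of form degree $2n-1$ that contain $2k$ loop variables, and pairs these variables by (\ref{wick}). There are finitely many terms and pairings, and each of them is gauge invariant.

Counting form degrees and indices, a term of $S_k$ with $m$ curvature factors has $2(m-n)+1$ contractions $i_A$ and $2(n+k-m)-1$ derivatives $L_A$. Hence
\[
n\le m\le n+k-1 .
\]
In particular every term contains a derivative, in agreement with the slowly varying limit found in \cite{AC}.

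\head{Removing the cutoffs}%
The limits in (\ref{Sk}) can be replaced by a finite rule. Each pairing is an integral over ordered points of a product of $k$ lines $\phi_K^{(r)}(t_q-t_p)$, where $r$ counts derivatives. Consider the line whose cutoff is removed first. If its ends are distinct, fix $u=t_q-t_p$ and integrate over the other variables. The remaining lines are smooth, so this gives a smooth function $F(u)$ on $[0,1]$. After $r$ integrations by parts we are left with $(-1)^r\int_0^1\phi_KF^{(r)}$ and with boundary terms proportional to the numbers $\phi_K^{(j)}(0)$. A line with coinciding ends is itself one of these numbers.

For even $j$ they vanish. For odd $j$ they are proportional to $\sum_{m=1}^Km^{j-1}$, a polynomial in $K$ without constant term. We have shown that the sum of all pairings has a limit, so these polynomials cancel in the sum. We may therefore substitute, in each pairing separately,
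\begin{equation}\label{rule}
\phi_K^{(r)}(0)\to0,\qquad
\int_0^1\phi_K^{(r)}(u)F(u)\,du\;\to\;(-1)^r\int_0^1(1-2u)\,F^{(r)}(u)\,du .
\end{equation}
For $r=1$ this gives $F(0)+F(1)-2\int_0^1F$.

The outcome is again a sum of integrals over ordered points, now with polynomial weights and derivatives of the remaining lines. The step can thus be repeated, the line of $\Xi$ being the last. In the end only polynomials are integrated over simplices. So $S_k$ is the integral of a local covariant Lagrangian, with rational coefficients when written in terms of $c^{AB}$.

\section{Extended CS actions}

For a product of $n$ even forms, let $i_A^{(p)}$ and $L_A^{(p)}$ act on the $p$-th factor. With $\epsilon_{pq}=\mathrm{sign}(q-p)$, define
\begin{equation}
\xi=\tfrac12c^{AB}\sum_{p\ne q}\epsilon_{pq}\,i^{(p)}_AL^{(q)}_B,\qquad
\Phi=c^{AB}\sum_{p<q}L^{(p)}_AL^{(q)}_B .
\end{equation}
An undifferentiated line equals $\phi(t_q-t_p)=\epsilon_{pq}-2(t_q-t_p)$. When it acts as $i_A^{(p)}L_B^{(q)}$, its linear part does not contribute. Indeed
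\begin{equation}\label{linear}
\sum_{p,q}(t_q-t_p)\,i_A^{(p)}L_B^{(q)}=i_A\sum_qt_qL_B^{(q)}-L_B\sum_pt_p\,i_A^{(p)},
\end{equation}
where the operators in front act on the whole product, so that (\ref{drop}) applies.

\subsection{The terms with $n$ curvatures to all orders in $\theta$}

Terms with $m=n$ contain one $R_A$ and no $R_{AB}$. Their only $\psi$ is contracted by $\Xi$, and no line is differentiated. Up to terms with more curvatures the $L_A$ commute, and the argument (\ref{linear}) then applies to the lines of $\Delta$ as well. So $\Xi$ acts as $\xi$ and $\Delta$ as $\Phi$. The volume $1/n!$ of the simplex cancels the prefactor in (\ref{main}), and we find
\begin{equation}\label{resum}
S=S_0+\int\Tr\Big(\xi\,\frac{e^\Phi-1}{\Phi}\,R^n\Big)+\text{terms with more than $n$ curvatures}.
\end{equation}

At first order there are no other terms, and $S_1=\int\Tr\,\xi R^n$. Integrating the exact form $c^{AB}d\,\Tr(R_AR^aR_BR^b)$ shows that $T_{ba}=-T_{ab}$. Cyclic reordering then gives
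\[
S_1=\sum_{a+b=n-2}(b+1)\,T_{ab}=\sum_{a+b=n-2}b\,T_{ab},
\]
which is the result (\ref{ACresult}) of \cite{AC}.

\subsection{Second order in any dimension}

By (\ref{Sk}), $S_2=\frac{n!}{2}\,\Xi W_1|_0$, and $W_1$ is the right hand side of (\ref{var}) at $\lambda=0$. According to Lemma 1 of Appendix \ref{heatapp}, the two derivatives in $\Xi$ act as $i_C$ and $L_D$ on the factors, including those coming from $U(s,t)|_0=e^{(t-s)R}$. By (\ref{linear}) they combine into $\xi$. The term in which $L_D$ acts on $R_{AB}(0)$ is the contraction of a $2n$-form and drops out.

The only other contribution arises when the $y$-derivative acts on the $\dot y$ in $E_A$. The line is then differentiated, and we use (\ref{rule}) with $r=1$. The part $-2\int F$ is again the contraction of a $2n$-form. The part $F(0)+F(1)$ places $R_{AD}$ next to the factor that carries $i_C$, on either side.

Let $(P)_p$ denote the product $R^n$ with its $p$-th factor replaced by $P$, and let $(P)_p(P')_q$ denote two such replacements. The result is
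\begin{align}
S_2={}&\frac12\int\Tr\Big[\xi\,\Phi R^n-c^{AB}\sum_p\xi\,(R_AR_B)_p+c^{AB}R_{AB}\;\xi R^n\Big]\label{S2}\\
&-\frac14c^{AB}c^{CD}\int\Tr\Big[\sum_{p\ne q}\epsilon_{pq}\big(\{R_{AD},R_C\}\big)_p\,(L_BR)_q
+n\,[R_{AD},L_BR_C]\,R^{n-1}\Big].\nonumber
\end{align}

As a check, take $D=3$. The second and fourth terms vanish by cyclicity. The first is $\frac12c^{AB}c^{CD}\int\Tr(L_AR_C\,L_DL_BR)$. Commuting $L_D$ past $L_B$ produces a term that cancels the fifth, and what remains cancels the third after an integration by parts. So $S_2=0$, as required by \cite{GS}.

\subsection{Field redefinitions}

Let $n\ge3$, and suppose that the bivector $\theta^{AB}X_A\otimes X_B$ is not identically zero. We ask whether
\begin{equation}\label{triv}
S[\Om+\lambda\Lambda_1(\Om)+\lambda^2\Lambda_2(\Om)+\dots]=S_0[\Om]
\end{equation}
can hold. The $\Lambda_k$ are $\g$-valued polynomials in $\Om$ and its derivatives, with arbitrary smooth coefficients, that vanish at $\Om=0$. They need not be gauge covariant. We prove the following.

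\begin{itemize}
\item[(i)] If $\Tr\,T^n\ne0$ for some $T\in\g$, which is the case whenever $S_0$ is not identically zero, then (\ref{triv}) fails at order $\lambda$ or $\lambda^2$.
\item[(ii)] It fails at order $\lambda$ if $D=5$ and $\Tr(Z_1[Z_2,Z_3])\ne0$ for some $Z_1,Z_2,Z_3\in\g$. It also fails at order $\lambda$ for $U(N)$, $N\ge2$, in the defining representation, for every $D\ge5$.
\end{itemize}

The SW map has no correction linear in $\Om$. The part of $S$ of lowest degree in the field is therefore
\begin{equation}
\Gamma[a]=\int\Tr\;a\wedge_\star(da)^{\star(n-1)}=\sum_k\lambda^k\Gamma_k[a],
\end{equation}
and its derivative in the direction $b$ is
\begin{equation}\label{Gprime}
\Gamma'[a](b)=n\int\Tr\;b\wedge(da)^{\star(n-1)}.
\end{equation}
Let $J_k$ be the linear part of $\Lambda_k$. The terms of degree $n$ in (\ref{triv}) require, for all $a$,
\begin{align}
&\Gamma_1[a]+\Gamma_0'[a](J_1a)=0,\label{o1}\\
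&\Gamma_2[a]+\Gamma_1'[a](J_1a)+\tfrac12\Gamma_0''[a](J_1a,J_1a)+\Gamma_0'[a](J_2a)=0.\label{o2}
\end{align}

Call $a$ a solution if $(da)^{n-1}=0$, so that $\Gamma_0'[a]=0$. Then (\ref{o1}) implies $\Gamma_1[a]=0$ on solutions. Differentiating (\ref{o1}) in the direction $J_1a$ gives, on solutions, $\Gamma_0''[a](J_1a,J_1a)=-\Gamma_1'[a](J_1a)$. Hence (\ref{o2}) becomes
\[
\Gamma_2[a]+\tfrac12\Gamma_1'[a](J_1a)=0 .
\]
If $a=\alpha T$, with $\alpha$ a scalar 1-form, then $\Gamma_1'[a]=0$ by (\ref{Gprime}), because $c^{AB}\ell_Ad\alpha\;\ell_Bd\alpha=0$. So (\ref{triv}) forces $\Gamma_2[\alpha T]=0$ on solutions of this type.

Appendix \ref{solutions} constructs a solution with $\Gamma_2[\alpha T]\ne0$ under the hypothesis of (i), and one with $\Gamma_1[a]\neq0$ under either hypothesis of (ii). This proves both statements.

\medskip
\noindent{\bf Note}~ Only the linear part of the map entered the proof. For $U(N)$ it therefore applies to every local SW map that vanishes at $\Om=0$. Together with \cite{GS}, this shows that the Moyal and the commutative $U(N)$ CS actions are related by such a map if and only if $D\le3$ or $\theta=0$.

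\subsection{$D=5$ CS gravity and supergravity}

For $D=5$ AdS gravity the gauge group is $SU(2,2)$ and $\Om=\frac14\omega^{ab}\gamma_{ab}-\frac i2V^a\gamma_a$. Eqs.~(\ref{main}) and (\ref{vertex}) with $n=3$ give all the corrections in terms of the AdS curvature and the torsion. The trace form of $su(2,2)$ is nondegenerate, so (ii) applies: the first order term computed in \cite{AC} cannot be absorbed in a polynomial redefinition of $\omega^{ab}$ and $V^a$. Redefinitions involving the inverse vielbein are not covered by our argument.

The derivation of (\ref{main}) uses only associativity, the Cartan calculus and graded cyclicity. It holds equally for supermatrices, with the supertrace in place of $\Tr$. It thus gives the SW expansion of the $U(2,2|N)$ NC CS supergravity of \cite{Cas}, a problem raised in \cite{AC}. Each $S_k$ with $k\ge1$ is the integral of a supertrace of covariant factors, and is separately invariant under ordinary local supersymmetry.

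\appendix

\section{Proof of the heat equation}\label{heatapp}

The definition of $U$ shows that, away from other insertions, the $t$-derivative of $U(0,t)\,(g_tP)\,U(t,1)$ is obtained by replacing $P$ with
\begin{equation}\label{cD}
\cD P=\partial_tP+\dot y^AL_AP+\dot\psi^Ai_AP+[R,P].
\end{equation}
An insertion of $\cD P$ can therefore be integrated to its endpoints. By cyclicity, an insertion at $t=1$ equals the same insertion at $t=0$. From (\ref{cD}) and (\ref{RAB}),
\begin{equation}\label{vA}
v_A\equiv\ell_A(R-\dot y^B\Om_B)=E_A-\cD\Om_A .
\end{equation}

We first verify (\ref{closed}). One has $(d+Q)\,g_tP=g_t(dP-\dot y^Ai_AP+QP)$. Using $dR=[\Om,R]$ and $L_A\Om=R_A+d\Om_A$, this gives
\[
(d+Q)V=g_t\big(dR-\dot y^A(R_A+d\Om_A)-\dot\psi^A\Om_A\big)=-g_t\,\cD\Om .
\]
So $(d+Q)U(0,1)$ is the commutator of $g_0\Om$ with $U(0,1)$, and in the commutative theory its trace vanishes.

\lemma{1} Let $\delta y=h$, $\delta\psi=\chi$, and put $G=h^AE_A+\chi^AR_A$. Then $\delta W=\oint\langle G(t)\rangle$, and
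\begin{equation}
\delta\langle P(s)\rangle=\big\langle(\delta P+h^AL_AP+\chi^Ai_AP)(s)\big\rangle+\oint dt\,\langle P(s)G(t)\rangle .
\end{equation}
With several insertions there is one term of the first kind for each of them.

\smallskip
\noindent{\it Proof.} By (\ref{vA}), $\delta V=g_t\big(G-\cD(h^A\Om_A)\big)$. The last term integrates to zero around the loop. If the loop is interrupted by $P(s)$, it leaves $-h^A[\Om_A,P]$. This combines with the term $h^A\ell_AP$ from $\delta g_s$ into $h^AL_AP$. \hfill$\square$

\lemma{2} The SW variation of $W$ is given by (\ref{var}).

\smallskip
\noindent{\it Proof.} Both the fields and the product (\ref{star}) depend on $\lambda$, so
\begin{equation}\label{start}
\partial_\lambda W=\oint\big\langle\partial_\lambda(R-\dot y^C\Om_C)(t)\big\rangle+c^{AB}\iint_{s<t}\langle v_A(s)v_B(t)\rangle .
\end{equation}
Put $m_A=\frac12(v_A+E_A)$. Eqs.~(\ref{SWOm}) and (\ref{SWR}) combine into
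\begin{equation}\label{local}
\partial_\lambda(R-\dot y^C\Om_C)=c^{AB}\big(\{\Om_A,m_B\}-R_AR_B\big).
\end{equation}
In the double integral we use (\ref{vA}) to write
\[
v_A(s)v_B(t)=E_A(s)E_B(t)-\cD\Om_A(s)\,m_B(t)-m_A(s)\,\cD\Om_B(t).
\]
Integrate the second term over $0<s<t$ and the third over $s<t<1$. Together they contribute
\[
-c^{AB}\oint\langle\{\Om_A,m_B\}(t)\rangle+2c^{AB}\oint\langle\Om_A(0)\,m_B(t)\rangle .
\]
The anticommutator cancels the one in (\ref{local}). In the last term, $2m_B=2v_B+\cD\Om_B$. By (\ref{drop}) and (\ref{cD}) respectively,
\[
\oint\langle\Om_A(0)\,v_B(t)\rangle=-\langle\ell_B\Om_A(0)\rangle,\qquad
\oint\langle\Om_A(0)\,\cD\Om_B(t)\rangle=-\langle[\Om_A,\Om_B](0)\rangle .
\]
This term is thus $c^{AB}\langle(-2\ell_B\Om_A-[\Om_A,\Om_B])(0)\rangle=c^{AB}\langle R_{AB}(0)\rangle$. \hfill$\square$

\lemma{3} As $K\to\infty$, $\Delta_KW$ converges to the right hand side of (\ref{var}).

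\smallskip
\noindent{\it Proof.} Apply Lemma 1 twice and contract with (\ref{wick}). Since $\phi_K(0)=0$, only two terms with coinciding points survive. The variation of $\dot y$ in $E_A$ gives $-\frac12\phi_K'(0)\,c^{AB}\oint\langle R_{AB}\rangle$. The two $\psi$-derivatives acting on the same $R$ give the opposite. Hence
\[
\Delta_KW=c^{AB}\iint_{s<t}\Big[\phi_K(t-s)\langle E_A(s)E_B(t)\rangle-\phi_K'(t-s)\langle R_A(s)R_B(t)\rangle\Big].
\]
The correlators are smooth on the closed triangle $s\le t$. The function $F(u)=\int_0^{1-u}\langle R_A(s)R_B(s+u)\rangle\,ds$ is therefore smooth, and $F(1)=0$. By $L^2$ convergence, $\int_0^1\phi_K'F=-\int_0^1\phi_KF'$ tends to $F(0)-2\int_0^1F$. So the limit exists, and
\begin{align}
\Delta W=c^{AB}\Big[&\iint_{s<t}\big(1-2(t-s)\big)\langle E_A(s)E_B(t)\rangle-\oint\langle(R_AR_B)(t)\rangle\nonumber\\
&+2\iint_{s<t}\langle R_A(s)R_B(t)\rangle\Big].\label{limit}
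\end{align}

Constant shifts of $y$ and $\psi$ act as $\ell_A$ and $i_A$ on the whole integrand. By (\ref{drop}) they leave $W$ and the correlators unchanged. Two constant shifts of $\psi$ in $W$ give, by Lemma 1,
\begin{equation}\label{id1}
2c^{AB}\iint_{s<t}\langle R_A(s)R_B(t)\rangle=c^{AB}\oint\langle R_{AB}(t)\rangle .
\end{equation}
A constant shift of $y^B$ in $c^{AB}\int_0^1s\,\langle E_A(s)\rangle\,ds$ gives
\[
c^{AB}\iint_{s<t}(t-s)\langle E_A(s)E_B(t)\rangle=c^{AB}\int_0^1s\,\langle L_BE_A(s)\rangle\,ds .
\]
By (\ref{contracted}), $c^{AB}L_BE_A=-\frac12c^{AB}\cD R_{AB}$. Integrating by parts in $s$,
\begin{equation}\label{id2}
-2c^{AB}\iint_{s<t}(t-s)\langle E_A(s)E_B(t)\rangle=c^{AB}\Big[\langle R_{AB}(0)\rangle-\oint\langle R_{AB}(t)\rangle\Big].
\end{equation}
Substituting (\ref{id1}) and (\ref{id2}) in (\ref{limit}) yields (\ref{var}). \hfill$\square$

\section{The radial gauge}\label{radial}

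All products here are commutative ones. Write $y\ell=y^A\ell_A$ and $yL=y^AL_A$. Define the matrix valued function $H_s(y)$ by
\[
\partial_sH_s=-H_s\,e^{s\,y\ell}(y^A\Om_A),\qquad H_0=1 .
\]
Differentiating in $s$ shows that $H_s\,(e^{s\,y\ell}P)\,H_s^{-1}=e^{s\,yL}P$ for any form $P$. Since $y$ is periodic, $w$ is unchanged if $V$ is replaced by $\widetilde V=H_1VH_1^{-1}-\dot H_1H_1^{-1}$.

The curvature part of (\ref{V}) becomes $e^{yL}e^{\psi^Ai_A}R$, which gives the first three terms of (\ref{vertex}). The rest is the value at $s=1$ of
\[
N_s=-s\,H_s\,e^{s\,y\ell}(\dot y^B\Om_B)\,H_s^{-1}-\dot H_sH_s^{-1}.
\]
We have $N_0=0$. Using $\partial_s(\dot H_sH_s^{-1})=H_s\,\partial_t(H_s^{-1}\partial_sH_s)\,H_s^{-1}$,
\[
\partial_sN_s=-s\,y^A\dot y^B\,e^{s\,yL}(L_A\Om_B-\ell_B\Om_A)=-s\,y^A\dot y^B\,e^{s\,yL}R_{AB}.
\]
Integration over $s$ gives the last term of (\ref{vertex}).

\section{Solutions with nonzero $\Gamma_1$ and $\Gamma_2$}\label{solutions}

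Choose coordinates centred at a point $x_0$ where the bivector is nonzero. Shrinking a compactly supported solution towards $x_0$ by a factor $\eta$ gives another solution. On it, $\eta^{2k}\Gamma_k$ tends as $\eta\to0$ to the value of $\Gamma_k$ computed with the constant vectors $X_A(x_0)$. It is therefore enough to consider constant $X_A$ on $\mathbb R^{2n-1}$. We write $u_A=\ell_Au$.

Let $u$ and $v$ be real functions and $Z$ a $\g$-valued function, all supported in a ball. Let $\beta=\sum_{j=1}^{n-3}u^{(j)}dv^{(j)}$, where $u^{(j)}$ and $v^{(j)}$ have compact support and equal the coordinates $x^{4+2j}$ and $x^{5+2j}$ near the ball. There $\omega=d\beta$ is constant and $\omega^{n-3}\ne0$. For $n=3$ we have $\beta=0$. Consider
\begin{equation}
a_{\rm I}=(\varepsilon\,u\,dv+\beta)\,T,\qquad a_{\rm II}=\varepsilon\,Z\,dv+i\beta\,\mathbf 1 .
\end{equation}
Each term of $da$ contains one of the $n-2$ forms $dv$, $dv^{(j)}$, so both are solutions.

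By (\ref{Gprime}), $\partial_\varepsilon\Gamma$ is an integral over the ball, where $\star$-products with $\omega$ are ordinary products. The coefficients of $\varepsilon^3$ in $\Gamma[a_{\rm I}]$ and $\Gamma[a_{\rm II}]$ are therefore
\[
\binom n3\Tr\,T^n\int u\,dv\,(du\,dv)^{\star2}\,\omega^{n-3},\qquad
\binom n3\,i^{\,n-3}\int\Tr\,Z\,dv\,(dZ\,dv)^{\star2}\,\omega^{n-3}.
\]
Terms with a second undifferentiated $dv$ vanish, and terms containing $u\,du$ are exact. The order $\lambda^2$ of the first integral and the order $\lambda$ of the second are then
\begin{align}
I&=-(c^{AB}c^{CD}+c^{AD}c^{CB})\int u\,du_A\,du_B\,dv\,dv_C\,dv_D\,\omega^{n-3},\\
I\!I&=-c^{AB}\int\Tr(Z\,dZ\,dZ)\,dv\,dv_A\,dv_B\,\omega^{n-3}.
\end{align}

Such a functional vanishes identically only if the symbol of its polarization vanishes whenever the momenta add up to zero. Assign momenta $p_1,p_2,p_3$ to $u$ or $Z$, and $q_1,q_2,q_3$ to $v$, and eliminate $p_1$. Put
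\[
P_{AB}=\sum_{\pi\in\mathfrak S_3}\mathrm{sgn}(\pi)\,p_{\pi(2)}(X_A)\,p_{\pi(3)}(X_B),\qquad
\mu=p_2\wedge p_3\wedge q_1\wedge q_2\wedge q_3\wedge\omega^{n-3},
\]
and let $P'_{AB}$ be the same as $P_{AB}$ with $q$ in place of $p$. Up to nonzero constants the two symbols are
\[
(c^{AB}c^{CD}+c^{AD}c^{CB})\,P_{AB}P'_{CD}\;\mu,\qquad \Tr(Z_1[Z_2,Z_3])\;c^{AB}P'_{AB}\;\mu ,
\]
where $Z_1,Z_2,Z_3\in\g$ are the polarizations of $Z$.

The factor $\mu$ is a nonzero polynomial in the five independent momenta. So are the other factors. To see this, take $q_r=p_r$ and $p_1=-p_2-p_3$, with $\kappa=c^{AB}p_2(X_A)p_3(X_B)\ne0$. Then
\[
(c^{AB}c^{CD}+c^{AD}c^{CB})P_{AB}P'_{CD}=54\,\kappa^2,\qquad c^{AB}P'_{AB}=6\,\kappa .
\]
A product of nonzero polynomials is nonzero. Hence, for suitable functions and a suitable $\varepsilon$, $\Gamma_2[a_{\rm I}]\ne0$ under the hypothesis of (i), and $\Gamma_1[a_{\rm II}]\ne0$ under either hypothesis of (ii).

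\section{Cartan calculus identities}\label{ids}

Since the $X_A$ commute, the following hold for both the ordinary and the twisted product, with $D$ the exterior covariant derivative:
\begin{gather}
R_{AB}=\ell_A\Om_B-\ell_B\Om_A-[\Om_A,\Om_B]=L_A\Om_B-\ell_B\Om_A,\label{RAB}\\
L_AR=DR_A,\qquad [L_A,i_B]=0,\qquad [L_A,L_B]P=-[R_{AB},P],\\
L_AR_{BC}+L_BR_{CA}+L_CR_{AB}=0 .
\end{gather}
Contracting with $c^{AB}$,
\begin{equation}\label{contracted}
c^{AB}L_BL_AP=\tfrac12c^{AB}[R_{AB},P],\qquad c^{AB}L_BR_{AC}=\tfrac12c^{AB}L_CR_{AB}.
\end{equation}

\end{document}
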